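\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{question}[theorem]{Question}

\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\CC{{\mathcal C}}
\def\eps{\varepsilon}

\title{Beyond the Varopoulos paradigm: a characterization of the metrizable Mackey groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Au\ss enhofer, de la Barrera Mayoral, Dikranjan and Mart\'{\i}n-Peinador proved that an abelian group is bounded exactly when all its metrizable locally quasi-convex (lqc) topologies are Mackey. We decide the question for each individual topology: a metrizable lqc group is Mackey if and only if it is $g$-barrelled or every weakly compact set of continuous characters has a finite multiple. We also determine when a Mackey topology exists for countable groups, for metrizable precompact groups and for quasibarrelled spaces. In particular, every countable unbounded Mackey group is discrete, the integers with a $p$-adic topology admit no Mackey topology, and every unbounded group carries a metrizable lqc topology which admits none. A product of two Mackey groups need not be Mackey.
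\end{abstract}

\section{Introduction.}
\subsection{Background and earlier results on Mackey groups.}

Among the locally convex topologies on a vector space with a prescribed dual there is a finest one, and if one of them is metrizable, then it is the finest. Varopoulos \cite{V} proved the analogue of the second statement within the class of locally precompact abelian groups. Chasco, Mart\'{\i}n-Peinador and Tarieladze \cite{CMPT} moved the problem to the class of locally quasi-convex (lqc) abelian groups, which contains both classes.

For an lqc group $(G,\tau)$ with character group $G^\wedge$, let $\CC(G,\tau)$ be the set of lqc topologies on $G$ which are \emph{compatible} with $\tau$, that is, have the same continuous characters. If this set has a top element $\mu$, the group \emph{admits a Mackey topology}, namely $\mu$. It is a \emph{Mackey group} if $\mu=\tau$. It is \emph{$g$-barrelled} if every subset of $G^\wedge$ which is compact for pointwise convergence is equicontinuous.

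\begin{theorem}[\cite{CMPT}]\label{thCMPT}
Every $g$-barrelled lqc group is Mackey. Complete metrizable groups and barrelled locally convex spaces are $g$-barrelled.
\end{theorem}

Metrizable lqc groups which are not Mackey were found in \cite{AB,DMPT}; among them are the integers with a $p$-adic topology. These examples led to the following description of the groups which satisfy the \emph{Varopoulos paradigm}.

\begin{theorem}[{\cite[Theorem A]{ABDM}}]\label{thVP}
An abelian group is bounded if and only if all its metrizable lqc topologies are Mackey.
\end{theorem}

On an unbounded group this provides one topology which is not Mackey. It does not say which metrizable topologies are Mackey, nor whether the others admit a Mackey topology.

Later, Au\ss enhofer \cite{A} and Gabriyelyan \cite{G3} showed that the free abelian topological group over a convergent sequence admits no Mackey topology. Gabriyelyan \cite{G4} extended this to all non-discrete zero-dimensional metrizable spaces. None of these groups is metrizable. For the linear topologies on $\Z$, the existence of a Mackey topology was investigated in \cite{dlB}. It is also known that some metrizable, and even some normed, spaces are not Mackey groups \cite{G1,G5}, and that $C_p(X)$ is a Mackey group exactly when it is barrelled \cite{G2}. General criteria, formulated through the family of all sets of characters which give rise to compatible topologies, are in \cite{G6}. The size of $\CC(G,\tau)$ is studied in \cite{H}, and \cite{AD} surveys the subject.

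\subsection{Main results.}

Write $G^*={\rm Hom}(G,\T)$. Sets of characters always carry the topology of pointwise convergence on $G$, so that $G^*$ is compact.

\begin{definition}
A set $A\subseteq G^*$ is \emph{tame} if $mA=\{m\chi:\chi\in A\}$ is finite for some $m\in\N$. An lqc group $G$ is \emph{tame} if every compact subset of $G^\wedge$ is tame.
\end{definition}

Bounded lqc groups are tame. The main theorem says that $g$-barrelledness and tameness are the only two reasons for a metrizable group to be Mackey. No separability is assumed.

\medskip
\noindent\textbf{Theorem A: }{\em Let $G$ be a metrizable lqc group. The following are equivalent:
\begin{itemize}
\item[$(i)$] $G$ is Mackey.
\item[$(ii)$] $G$ is $g$-barrelled or tame.
\end{itemize}}

\noindent\textbf{Corollary A1: }{\em Let $G$ and $G'$ be metrizable lqc groups.
\begin{itemize}
\item[$(i)$] If $G$ is connected or divisible, then it is Mackey if and only if it is $g$-barrelled.
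\item[$(ii)$] If $G$ is precompact, then it is Mackey if and only if it is tame.
\item[$(iii)$] $G\times G'$ is Mackey if and only if both factors are $g$-barrelled or both are tame.
\end{itemize}}

Item $(iii)$ settles, for two metrizable factors, de Leo's problem on products of Mackey groups (see \cite[Introduction]{G6}).

The next result concerns the existence of the Mackey topology. Let $\tau_g$ be the topology on $G$ of uniform convergence on the compact subsets of $G^\wedge$.

\medskip
\noindent\textbf{Theorem B: }{\em Let $(G,\tau)$ be an lqc group.
\begin{itemize}
\item[$(i)$] If $G$ is countable, then it admits a Mackey topology if and only if it is bounded or $G^\wedge=G^*$. In particular, every countable unbounded Mackey group is discrete.
\item[$(ii)$] If all compact subsets of $G^\wedge$ are countable (for instance, if $G$ is metrizable and precompact), then $G$ admits a Mackey topology if and only if $G$ is tame or $\tau_g$ is compatible with $\tau$.
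\item[$(iii)$] If $G$ is a real quasibarrelled (for instance, metrizable) locally convex space, then as a group it admits a Mackey topology if and only if it is barrelled. In that case it is a Mackey group.
\end{itemize}}

Item $(i)$ gives the following strengthening of Theorem \ref{thVP}.

\medskip
\noindent\textbf{Corollary B1: }{\em For an abelian group $G$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $G$ is bounded.
\item[$(ii)$] Every metrizable lqc topology on $G$ is Mackey.
\item[$(iii)$] For every metrizable locally precompact group topology $\tau$ on $G$, the group $(G,\tau)$ admits a Mackey topology.
\end{itemize}}

\begin{examples}
Let $B$ be the group $\bigoplus_\omega\Z_2$ with the topology inherited from $\prod_\omega\Z_2$.
\begin{itemize}
\item[(a)] By Theorem B$(i)$, none of the groups $\Z$, $\Q$, $\Z(p^\infty)$ carries a non-discrete Mackey topology, and with a non-discrete metrizable lqc topology none of them admits a Mackey topology. (A metrizable group all of whose characters are continuous is discrete; see \cite[Remark 2.3]{ABDM}.)
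\item[(b)] The group $B$ is tame. It is not $g$-barrelled, because the coordinate characters converge to $0$ and are not equicontinuous. The discrete group $\Z$ is $g$-barrelled but not tame. So both alternatives in Theorem A are needed.
\item[(c)] The product $\Z\times B$ of these two Mackey groups admits no Mackey topology, by Theorem B$(i)$. Since $B$ is open in $\Z\times B$, the answer to \cite[Question 3.3]{ABDM} is negative: a group with an open Mackey subgroup need not be Mackey.
\item[(d)] The group $\T$ is $g$-barrelled with finite equicontinuous sets, hence tame. So $\T\times B$ is Mackey, although it is neither bounded nor $g$-barrelled.
\end{itemize}
\end{examples}

The proofs split into two cases. The first extends the known facts on bounded groups \cite{ABDM,AD}, and its proof follows that of \cite[Theorem B]{ABDM}.

\medskip
\noindent\textbf{Theorem C: }{\em A tame lqc group admits a Mackey topology. If it is metrizable, then it is Mackey.}
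\medskip

For the second case, call a sequence $(\chi_k)$ in $G^*$ \emph{wild} if $k!\chi_k\ne k!\chi_l$ whenever $l<k$. Every set which is not tame contains a wild sequence. Subsequences of wild sequences are wild, and the range of a wild sequence is not tame. Call a sequence \emph{asymptotically equicontinuous} if its cluster points in $G^*$ form an equicontinuous set. This holds for equicontinuous sequences and for sequences which converge in $G^\wedge$.

\medskip
\noindent\textbf{Theorem D: }{\em Let $G$ be an lqc group which admits a Mackey topology $\mu$. Suppose that $G^\wedge$ contains a wild, asymptotically $\mu$-equicontinuous sequence. Then:
\begin{itemize}
\item[$(i)$] Every asymptotically $\mu$-equicontinuous sequence in $G^\wedge$ has a $\mu$-equicontinuous subsequence.
\item[$(ii)$] Every countable compact subset of $G^\wedge$ is $\mu$-equicontinuous.
\end{itemize}}

The idea is to write a given set of characters as a difference of two sets that behave like Kronecker sets, and to cut each of these into two pieces which generate compatible topologies. Similar decompositions are classical in harmonic analysis \cite{LP}. Compatible topologies of uniform convergence on well chosen sequences already appear in \cite{AB,DMPT,ABDM}, and pairs of compatible topologies with an incompatible supremum in \cite{A,G3}.

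In each of the three classes of Theorem B, a Mackey topology exists exactly when $G$ is tame or $\tau_g$ is compatible. This condition is sufficient for every lqc group. We have not been able to prove its necessity for all metrizable groups.

\begin{question}
Let $(G,\tau)$ be a metrizable lqc group which is not tame and admits a Mackey topology. Is $\tau_g$ compatible with $\tau$?
\end{question}

Theorems C and D are proved in \S\ref{secTame} and \S\ref{secWild}, Theorem B in \S\ref{secExist}, and Theorem A in \S\ref{secMetr}.

\subsection{Notation and terminology.}

All groups are abelian, and lqc groups are Hausdorff. A group is \emph{bounded} if it has finite exponent. We put $\N=\{1,2,\dots\}$ and $\T=\R/\Z$. For $t\in\T$, $\|t\|$ is the distance from $t$ to $0$, and $\T_+=\{t:\|t\|\le 1/4\}$. For $U\subseteq G$ and $A\subseteq G^*$ let
$$U^\triangleright=\{\chi\in G^\wedge:\chi(U)\subseteq\T_+\},\qquad A^\triangleleft=\{x\in G:\chi(x)\in\T_+\text{ for all }\chi\in A\}.$$
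A group is lqc if it has a basis of neighborhoods $U$ of $0$ with $U=U^{\triangleright\triangleleft}$. The weak topology induced by $(G,\tau)^\wedge$ is denoted by $\tau^+$.

A \emph{seminorm} is a symmetric subadditive function $p:G\to[0,\infty)$ with $p(0)=0$. For $A\subseteq G^*$ put $p_A(x)=\sup_{\chi\in A}\|\chi(x)\|$, with $p_\emptyset=0$, and let $\tau_A$ be the topology defined by $p_A$. If $t,2t,\dots,nt\in\T_+$, then $\|t\|\le 1/(4n)$. Hence $\T_+$ contains no non-trivial subgroup, $\tau_A$ has a basis of quasi-convex neighborhoods, and for a character $\psi$ and a seminorm $p$,
\begin{equation}\label{lip}
\psi(\{p\le\delta\})\subseteq\T_+\quad\Longrightarrow\quad \|\psi(x)\|\le \frac{p(x)}{2\delta}\ \text{ for all }x\in G.
\end{equation}
Thus $\psi$ is $p$-continuous if and only if $\|\psi\|\le Cp$ for some $C\in\N$.

We use the following standard facts (see \cite{B,CMPT}). A character is continuous if it maps a neighborhood of $0$ into $\T_+$. A set $A$ is equicontinuous if and only if $p_A$ is continuous, and also if and only if $A^\triangleleft$ is a neighborhood of $0$. Finite unions, sums and differences of equicontinuous sets are equicontinuous. The polar of a neighborhood of $0$ is compact and equicontinuous, and an lqc topology is the topology of uniform convergence on these polars.

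If $L$ is the set of cluster points of a sequence $(\chi_k)$ in $G^*$, then $p_L(x)=\limsup_k\|\chi_k(x)\|$. So $(\chi_k)$ is asymptotically equicontinuous exactly when this seminorm is continuous.

The following lemma is folklore.

\begin{lemma}\label{compat}
Let $(G,\tau)$ be an lqc group and $A\subseteq G^\wedge$. If every $p_A$-continuous character lies in $G^\wedge$, then $\tau_A\vee\tau^+\in\CC(G,\tau)$. Consequently, $A$ is equicontinuous for the Mackey topology, if the latter exists.
\end{lemma}

\begin{proof}
Let $\psi$ be a $(\tau_A\vee\tau^+)$-continuous character. Then $\|\psi\|\le C\max\{p_A,p_F\}$ for some $C$ and some $F=\{\chi_1,\dots,\chi_k\}\subseteq G^\wedge$. Let $\Gamma_\delta$ be the closure in $\T^k\times\T$ of
$$\{(\chi_1(x),\dots,\chi_k(x),\psi(x)):p_A(x)\le\delta\}.$$
As $\Gamma_\delta-\Gamma_\delta\subseteq\Gamma_{2\delta}$, the set $\Gamma=\bigcap_{\delta>0}\Gamma_\delta$ is a compact subgroup. Its elements $(s,t)$ satisfy $\|t\|\le C\max_i\|s_i\|$. So $\Gamma$ is the graph of a continuous character of a closed subgroup of $\T^k$, and there are integers $n_i$ with $t=\sum n_is_i$ on $\Gamma$. By compactness, $\|t-\sum n_is_i\|<1/4$ on some $\Gamma_\delta$. Hence $\psi-\sum n_i\chi_i$ is $p_A$-continuous, and $\psi\in G^\wedge$.
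\end{proof}

\section{The tame case: proof of Theorem C}\label{secTame}

We need one result from \cite{ABDM}.

\begin{proposition}[{\cite[Proposition 2.2]{ABDM}}]\label{discont}
Every non-discrete metrizable torsion group has a discontinuous character.
\end{proposition}

\noindent\textbf{Proof of Theorem C: }
Let $(G,\tau)$ be tame. For a subgroup $N$, let $N^\perp$ be its annihilator in $G^*$. Denote by $\mathcal N$ the family of all subgroups $N$ such that $G/N$ is bounded and $N^\perp\subseteq G^\wedge$. It is closed under finite intersections, since $(N\cap N')^\perp=N^\perp+N'^\perp$.

The subgroup $N$ alone forms a basis at $0$ for $\tau_{N^\perp}$, so the continuous characters of this topology are the elements of $N^\perp$. By Lemma \ref{compat}, the topologies $\tau_{N^\perp}\vee\tau^+$, $N\in\mathcal N$, belong to $\CC(G,\tau)$. They form a directed family, so their supremum $\mu$ belongs to $\CC(G,\tau)$ too.

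Let $\nu\in\CC(G,\tau)$ and let $K\ne\emptyset$ be a compact $\nu$-equicontinuous set. By tameness there are $m\in\N$ and a finite $F\subseteq K$ with $mF=mK$. Then $K\subseteq F+K_0$, where $K_0=\{\chi\in K-K:m\chi=0\}$. The subgroup
$$N=\bigcap_{\chi\in K_0}\ker\chi=\{x:p_{K_0}(x)<1/m\}$$
is $\nu$-open and contains $mG$, so $N\in\mathcal N$. Hence $K\subseteq F+N^\perp$ is $\mu$-equicontinuous. This shows $\nu\le\mu$, so $\mu$ is the Mackey topology.

Suppose that $\tau$ is metrizable and $N\in\mathcal N$. Being the intersection of the kernels of the elements of $N^\perp$, the subgroup $N$ is $\tau$-closed. The quotient $G/N$ is metrizable and bounded, and all its characters are continuous. By Proposition \ref{discont}, $N$ is $\tau$-open. Therefore $\mu=\tau$. \qed

\section{The wild case: proof of Theorem D}\label{secWild}

\subsection{Interpolation and splitting.}

Recall that a countable compact Hausdorff space $T$ is metrizable and zero-dimensional, and that $C(T,\T)$ is separable for the uniform metric. In this subsection $G_0$ is a fixed subgroup of $G$.

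\begin{definition}
Let $T$ be a non-empty countable compact space, $A\subseteq G^*$ and $\eps>0$. A continuous map $\beta:T\to G^*$ is \emph{$\eps$-interpolating modulo $A$} (over $G_0$) if for every $g\in C(T,\T)$ there is $y\in G_0$ with
$$p_A(y)\le\eps\quad\text{and}\quad\|\beta(t)(y)-g(t)\|\le\eps\ \text{ for all }t\in T.$$
A single character is regarded as a map on a one-point space.
\end{definition}

\begin{lemma}\label{one}
For every $\eps>0$ there are $m\in\N$ and $\delta>0$ with the following property. If $\alpha\in G^*$ is not $\eps$-interpolating modulo $A$, then $m\alpha$ maps $\{y\in G_0:p_A(y)\le\delta\}$ into $\T_+$.
\end{lemma}

\begin{proof}
Take an integer $N\ge1/\eps$, and put $m=N!$ and $\delta=\eps/(4mN)$. Suppose that $y\in G_0$, $p_A(y)\le\delta$, and $t=\alpha(y)$ satisfies $\|mt\|>1/4$. By Dirichlet's theorem, $\|kt\|\le\eps$ for some $1\le k\le N$. Since $k$ divides $m$, we also have $\|kt\|>1/(4m)$. So the points $\alpha(lky)$, $0\le l\le4m$, go round the circle in steps of length at most $\eps$, while $p_A(lky)\le\eps$. Thus $\alpha$ is $\eps$-interpolating modulo $A$.
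\end{proof}

\begin{lemma}\label{triang}
For $1\le i\le N$, let $\beta_i:T_i\to G^*$ be $\eps_i$-interpolating modulo $A\cup\bigcup_{l<i}\beta_l(T_l)$. Then the induced map on the disjoint union of the $T_i$ is $(\sum_i\eps_i)$-interpolating modulo $A$.
\end{lemma}

\begin{proof}
Given $g_i\in C(T_i,\T)$, choose successively $y_i\in G_0$ as in the definition, for $\beta_i$ and the function $t\mapsto g_i(t)-\beta_i(t)(y_1+\dots+y_{i-1})$. Then $y=\sum y_i$ satisfies $p_A(y)\le\sum\eps_i$, and its error on $T_i$ is at most $\sum_{l\ge i}\eps_l$.
\end{proof}

The next proposition is our source of compatible topologies. Its second step is a gliding hump argument related to the proof of \cite[Proposition 3.5]{ABDM}.

\begin{proposition}\label{split}
For $n\in\N$, let $\beta_n:T_n\to G^*$ be $2^{-n}$-interpolating modulo $\bigcup_{i<n}\beta_i(T_i)$, and put $p_n=p_{\beta_n(T_n)}$. Assume that $p_n(y)\to0$ for all $y\in G_0$. Then there is a partition $\N=S_0\cup S_1$ with the following property. If $S\in\{S_0,S_1\}$, then every character of $G$ which is continuous for $p=\sup_{n\in S}p_n$ is continuous for
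$$\max\{p_1,\dots,p_j,\limsup\nolimits_n p_n\}$$
for some $j\in\N$.
\end{proposition}

\begin{proof}
By a \emph{$j$-pattern} we mean a sequence $g=(g_n)$ with $g_n\in C(T_n,\T)$, such that $g_n=0$ for $n\le j$ and for all large $n$. For $y\in G$ put
$$d_n(y,g)=\max_{t\in T_n}\|\beta_n(t)(y)-g_n(t)\|.$$

\underline{Step 1: the partition.} Choose a sequence of pairs $(j_i,g^i)$, with $g^i$ a $j_i$-pattern, such that for every $j$ the $g^i$ with $j_i=j$ are uniformly dense among the $j$-patterns. We define integers $0=N_0<N_1<\cdots$. Suppose that $N_s$ is given. For each $i\le s$, apply Lemma \ref{triang} to the maps $\beta_n$ with $j_i<n\le N_s$, modulo $\bigcup_{n\le j_i}\beta_n(T_n)$. It gives $y\in G_0$ with
$$d_n(y,g^i)\le2^{-j_i}\quad\text{for all }n\le N_s$$
(take $y=0$ if $N_s\le j_i$). Since $p_n(y)\to0$, we can choose $N_{s+1}$ so large that these finitely many inequalities also hold for all $n>N_{s+1}$.

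Let $S_e$ be the union of the intervals $(N_s,N_{s+1}]$ with $s\equiv e\pmod 2$, and fix $S\in\{S_0,S_1\}$. The set $S$ misses infinitely many of the intervals. By the density of the $g^i$, for every $j$-pattern $g$ there is therefore $y\in G_0$ with
\begin{equation}\label{solve}
\sup_{n\in S}d_n(y,g)\le2^{1-j}.
\end{equation}

\underline{Step 2: small patterns.} Let $\psi$ be a character with $\|\psi\|\le Cp$, where $C\in\N$, and put $m=16C$. Let $Y_j$ be the set of all $y\in G$ which satisfy (\ref{solve}) for some $j$-pattern whose values have norm at most $1/m$. These sets are symmetric and decrease with $j$. We claim that $c_j=\sup_{y\in Y_j}\|\psi(y)\|$ tends to $0$.

Otherwise there are $\kappa>0$ and $y_i\in Y_{k_i}$ with $\|\psi(y_i)\|>\kappa$ for all $i$. We may let $k_i$ grow so quickly that the corresponding patterns have pairwise disjoint supports in $\N$ and $\sum_i2^{1-k_i}\le1/m$. Then every finite sum $z$ of elements $\pm y_i$ with distinct indices satisfies $p(z)\le2/m$, and so $\|\psi(z)\|\le1/8$. After changing signs, each $\psi(y_i)$ is represented by a number in $(\kappa,1/8]$. One of the partial sums of these numbers lies in $(1/8,1/4]$, a contradiction.

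\underline{Step 3: continuity.} Put $\delta=1/(8C)$ and fix $j$ with $Cm2^{1-j}+mc_j\le1/8$. Let $x\in G$ satisfy $p_n(x)<\delta$ for $n\le j$ and $\limsup_np_n(x)<\delta$. Choose $N>j$ with $p_n(x)<\delta$ for all $n>N$.

For $j<n\le N$, the function $t\mapsto\beta_n(t)(x)$ is within $\delta$ of a locally constant function on $T_n$. Write the latter as $mg_n$, where $g_n$ is locally constant with values of norm at most $1/m$. Put $g_n=0$ for all other $n$, and take $y$ as in (\ref{solve}). Then $y\in Y_j$ and $p(x-my)\le\delta+m2^{1-j}$. Hence
$$\|\psi(x)\|\le C\delta+Cm2^{1-j}+mc_j\le1/4,$$
which proves the required continuity.
\end{proof}

\emph{For the rest of this section, $G$ is an lqc group which admits a Mackey topology $\mu$, and equicontinuity refers to $\mu$.}

\begin{proposition}\label{perturb}
For $n\in\N$, let $K_n\subseteq G^\wedge$ be a non-empty countable compact set, let $\alpha_n:K_n\to G^\wedge$ be continuous, and put $M_n=K_n\cup\alpha_n(K_n)$. Assume that:
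\begin{itemize}
\item[(a)] each $M_n$ is equicontinuous, and $\limsup_np_{M_n}$ is $\mu$-continuous and vanishes on $G_0$;
\item[(b)] $\alpha_n$ is $2^{-n-1}$-interpolating modulo $K_n\cup\bigcup_{i<n}M_i$.
\end{itemize}
Then $\bigcup_nK_n$ is equicontinuous.
\end{proposition}

\begin{proof}
Put $\beta_n(\chi)=\chi+\alpha_n(\chi)$ for $\chi\in K_n$, so that $p_{\beta_n(K_n)}\le2p_{M_n}$. By (a) and (b), both $(\alpha_n)$ and $(\beta_n)$ satisfy the hypotheses of Proposition \ref{split}. By (a), the seminorms in its conclusion are $\mu$-continuous. So Lemma \ref{compat} shows that each of $\bigcup_n\alpha_n(K_n)$ and $\bigcup_n\beta_n(K_n)$ is a union of two equicontinuous sets. Their difference contains $\bigcup_nK_n$.
\end{proof}

\subsection{Sequences.}

\begin{proposition}\label{seq}
Under the hypotheses of Theorem D there is a countable subgroup $G_0$ of $G$ with the following property: every asymptotically equicontinuous sequence $(\eta_n)$ in $G^\wedge$ which tends to $0$ pointwise on $G_0$ is equicontinuous. In particular, every null sequence in $G^\wedge$ is equicontinuous.
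\end{proposition}

\begin{proof}
Let $(\chi_k)$ be a wild, asymptotically equicontinuous sequence in $G^\wedge$. Wildness consists of countably many inequalities, so the restrictions of the $\chi_k$ to some countable subgroup $G_0$ are still wild. After passing to a subsequence, $(\chi_k)$ converges pointwise on $G_0$. The sequence $\gamma_k=\chi_{k+1}-\chi_k$ is asymptotically equicontinuous and tends to $0$ on $G_0$. Moreover, $m\gamma_k|_{G_0}\ne0$ for $k\ge m$.

Let $F\subseteq G^*$ be finite and $\eps>0$. We claim that $\gamma_k$ is $\eps$-interpolating modulo $F$ over $G_0$ for all large $k$. Otherwise, by Lemma \ref{one} and (\ref{lip}), there are $m,C\in\N$ such that $\|m\gamma_k\|\le Cp_F$ on $G_0$ for infinitely many $k$. As $F$ is finite, there is a finite set $X\subseteq G_0$ with
$$G_0=X+\{y\in G_0:p_F(y)\le1/(8C)\}.$$
For large $k$ we have $\|m\gamma_k\|\le1/8$ on $X$. Hence $m\gamma_k(G_0)\subseteq\T_+$, that is, $m\gamma_k|_{G_0}=0$, for infinitely many $k$. This contradiction proves the claim.

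Given $(\eta_n)$, we can therefore choose $k_1<k_2<\cdots$ such that $\gamma_{k_n}$ is $2^{-n-1}$-interpolating modulo $\{\eta_1,\dots,\eta_n,\gamma_{k_1},\dots,\gamma_{k_{n-1}}\}$. Apply Proposition \ref{perturb} with $K_n=\{\eta_n\}$ and $\alpha_n(\eta_n)=\gamma_{k_n}$.
\end{proof}

\noindent\textbf{Proof of Theorem D$(i)$: }
Take $G_0$ from Proposition \ref{seq}. The given sequence has a subsequence $(\eta_n)$ which converges pointwise on $G_0$. Let $\eta$ be a cluster point of $(\eta_n)$ in $G^*$. It is continuous by hypothesis, and Proposition \ref{seq} applies to $(\eta_n-\eta)$. \qed

\subsection{Countable compact sets.}

The \emph{rank} of a non-empty countable compact space is the ordinal $\rho$ for which its $\rho$-th Cantor--Bendixson derivative is finite and non-empty. Continuous images do not have larger rank. A space of rank $\rho>0$ is a finite disjoint union of clopen sets of the form
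\begin{equation}\label{cone}
\{t_0\}\cup\bigcup_{i\ge1}T_i,
\end{equation}
where the $T_i$ are pairwise disjoint non-empty clopen sets of rank less than $\rho$, none containing $t_0$, and every neighborhood of $t_0$ contains almost all of them.

Case 1 below adapts the proof of the theorem of Dougherty, Kechris and Louveau that a $G_\delta$ ideal of compact sets is a $\sigma$-ideal (see \cite{MZ}).

\medskip
\noindent\textbf{Proof of Theorem D$(ii)$: }
Here interpolation is over $G_0=G$. Suppose that $K$ is a counterexample of minimal rank $\rho$. Then $\rho>0$, and all countable compact subsets of $G^\wedge$ of smaller rank are equicontinuous. After passing to a piece of the form (\ref{cone}) and translating, we have $K=\{0\}\cup\bigcup_nK_n$, where the $K_n$ have rank less than $\rho$ and $p_{K_n}\to0$ pointwise.

For $A\subseteq K$ and $C\in\N$, consider the compact set
$$Q_C(A)=\{\psi\in G^*:\|\psi\|\le Cp_A\},$$
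and put $Q_C=Q_C(K)$. Since $C(K,\T)$ is separable, $G$ has a countable $p_K$-dense subset. The elements of $Q_C$ are determined by their values on it, so $Q_C$ is metrizable. By second countability there is a largest open subset $W_C$ of $Q_C$ such that $W_C\setminus G^\wedge$ is $\sigma$-compact.

\medskip
\underline{Case 1: $W_C=Q_C$ for every $C$.} Write $Q_C\setminus G^\wedge=\bigcup_sZ_{C,s}$, with compact sets $Z_{C,s}$ increasing in $s$. Put
$$A(N,N')=\bigcup\{K_n:n\le N\text{ or }n>N'\}.$$
As $N'\to\infty$, the compact sets $Q_C(A(N,N'))$ decrease to $Q_C(\bigcup_{n\le N}K_n)$. This set lies in $G^\wedge$, because $\bigcup_{n\le N}K_n$ is equicontinuous. So we can choose $0=N_0<N_1<\cdots$ with
$$Q_C(A(N_s,N_{s+1}))\cap Z_{C,s}=\emptyset\quad\text{for }C\le s.$$
For $e=0,1$, let $A_e$ be the union of the $K_n$ with $N_s<n\le N_{s+1}$ for some $s\equiv e\pmod2$. Then $A_e\subseteq A(N_s,N_{s+1})$ for infinitely many $s$, and hence $Q_C(A_e)\subseteq G^\wedge$ for every $C$. By Lemma \ref{compat}, $A_0$ and $A_1$ are equicontinuous. So is $K$, a contradiction.

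\medskip
\underline{Case 2: $P=Q_C\setminus W_C$ is non-empty for some $C$.} Fix a metric on $P$ and put $D=P\cap G^\wedge$. Both $D$ and $P\setminus D$ are dense in $P$. Indeed, let $O$ be open in $Q_C$, and suppose that $O\cap P$ is contained in $G^\wedge$ or disjoint from it. Then $O\setminus G^\wedge$ is either $(O\cap W_C)\setminus G^\wedge$ or the union of this set with $O\cap P$. In both cases it is $\sigma$-compact, so $O\subseteq W_C$.

\begin{claim}\label{supply}
Let $V$ be a non-empty relatively open subset of $D$, let $A$ be equicontinuous, and let $\eps>0$. For every countable compact space $T$ of rank less than $\rho$ there is a continuous map $\alpha:T\to V$ which is $\eps$-interpolating modulo $A$.
\end{claim}

\begin{proof}
First let $T$ be a point, and suppose that no element of $V$ works. By Lemma \ref{one}, $mV$ is equicontinuous for some $m\in\N$. There is a sequence $(\psi_j)$ in $V$ which converges to some $\psi\in P\setminus D$. By Proposition \ref{seq}, the null sequence $(\psi_{j+1}-\psi_j)$ is equicontinuous. So there is a $\mu$-neighborhood $U$ of $0$ on which
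$$\|\psi_1\|,\quad\|\psi_{j+1}-\psi_j\|,\quad\|m\psi_j\|\ \le\ \frac1{4m}\qquad\text{for all }j.$$
If $x\in U$ and $\|\psi_j(x)\|\le1/(4m)$, then $\|\psi_{j+1}(x)\|\le1/(2m)$. It follows that $m\|\psi_{j+1}(x)\|=\|m\psi_{j+1}(x)\|\le1/(4m)$. By induction, $\|\psi_j\|\le1/(4m)$ on $U$ for all $j$. Hence $\psi(U)\subseteq\T_+$ and $\psi\in G^\wedge$, a contradiction.

Now we use induction on the rank of $T$. All the images constructed below have rank less than $\rho$. They are therefore equicontinuous and may be added to $A$. By Lemma \ref{triang}, finitely many disjoint clopen pieces can be treated one after another. So we may assume that $T$ has the form (\ref{cone}), with the claim already known for $T_0=\{t_0\}$ and for every $T_i$.

Let $(g_i)_{i\ge0}$ be a dense sequence in $C(T,\T)$ in which each term occurs infinitely often. We define $\alpha|_{T_i}:T_i\to V$ and $y_i\in G$ recursively, for $i\ge0$. We take $\alpha|_{T_i}$ to be $2^{-i-3}\eps$-interpolating modulo $A\cup\bigcup_{l<i}\alpha(T_l)$. For $i\ge1$ we also require that its values lie in the following open neighborhood of $\xi=\alpha(t_0)$:
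$$\{\chi\in V:{\rm dist}(\chi,\xi)<1/i,\ \ \|\chi(y_l)-\xi(y_l)\|<\eps/4\text{ for }l<i\}.$$
Then Lemma \ref{triang} provides $y_i$ with $p_A(y_i)\le\eps/4$ and
$$\|\alpha(t)(y_i)-g_i(t)\|\le\eps/4\quad\text{for }t\in T_0\cup\dots\cup T_i.$$

The resulting map $\alpha$ is continuous. Given $g\in C(T,\T)$, choose $i$ such that $g_i$ is within $\eps/4$ of $g$, and $\|g(t)-g(t_0)\|\le\eps/4$ on $\bigcup_{l>i}T_l$. On $T_0\cup\dots\cup T_i$ we have $\|\alpha(t)(y_i)-g(t)\|\le\eps/2$. For all other $t$,
$$\|\alpha(t)(y_i)-g(t)\|\le\|\alpha(t)(y_i)-\xi(y_i)\|+\|\xi(y_i)-g(t_0)\|+\|g(t_0)-g(t)\|\le\eps.\qedhere$$
\end{proof}

To finish Case 2, fix $\xi\in D$. By Claim \ref{supply} we can choose recursively continuous maps
$$\alpha_n':K_n\to\{\chi\in D:{\rm dist}(\chi,\xi)<1/n\}$$
which are $2^{-n-2}$-interpolating modulo $\{\xi\}\cup K_n\cup\bigcup_{i<n}M_i$. Here $\alpha_i=\alpha_i'-\xi$, and the sets $M_i=K_i\cup\alpha_i(K_i)$ are equicontinuous because they have rank less than $\rho$. The maps $\alpha_n$ satisfy condition (b) of Proposition \ref{perturb}, and $p_{M_n}\to0$ pointwise on $G$. So $K$ is equicontinuous, again a contradiction. \qed

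\section{Existence of the Mackey topology: proofs of Theorem B and Corollary B1}\label{secExist}

\begin{lemma}\label{series}
Assume the hypotheses of Theorem D. If $\eta_n\in G^\wedge$ and $2^n\|\eta_n(x)\|\to0$ for every $x\in G$, then the pointwise sum $\sum_n\eta_n$ belongs to $G^\wedge$.
\end{lemma}

\begin{proof}
The set $A=\{k\eta_n:n\in\N,\ 1\le k\le2^n\}$ is the range of a null sequence. By Proposition \ref{seq}, $A^\triangleleft$ is a $\mu$-neighborhood of $0$. For $x\in A^\triangleleft$ we have $\|\eta_n(x)\|\le2^{-n-2}$, and hence $\sum_n\eta_n(x)\in\T_+$.
\end{proof}

\noindent\textbf{Proof of Theorem B: }
$(i)$ If $G$ is bounded, Theorem C applies. If $G^\wedge=G^*$, the discrete topology is the Mackey topology.

Conversely, let $G=\{x_1,x_2,\dots\}$ be unbounded and admit a Mackey topology. Since $G^\wedge$ separates points, it is a dense unbounded subgroup of the compact metrizable group $G^*$. No neighborhood $V$ of $0$ in $G^\wedge$ is tame. Indeed, finitely many translates of $V$ cover $G^\wedge$, so otherwise some $mG^\wedge$ would be finite. Choosing the terms from a decreasing basis at $0$, we obtain a wild null sequence in $G^\wedge$. Thus the hypotheses of Theorem D hold.

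Given $\psi\in G^*$, choose $\psi_n\in G^\wedge$ with $\|\psi_n(x_i)-\psi(x_i)\|\le4^{-n}$ for $i\le n$. Lemma \ref{series}, applied to $\eta_n=\psi_{n+1}-\psi_n$, gives $\psi-\psi_1\in G^\wedge$. Hence $G^\wedge=G^*$, and the Mackey topology is discrete.

\smallskip
$(ii)$ A metrizable precompact group has the same dual as its compact metrizable completion, so this dual is countable.

The topology $\tau_g$ is lqc and is finer than every member of $\CC(G,\tau)$. So it is the Mackey topology whenever it is compatible. Together with Theorem C, this proves sufficiency.

Conversely, suppose that $G$ is not tame and admits a Mackey topology $\mu$. Some compact subset of $G^\wedge$ is not tame. It is countable, hence metrizable, and so it contains a convergent wild sequence. By Theorem D$(ii)$ we have $\tau_g\le\mu$, and thus $\tau_g=\mu$.

\smallskip
$(iii)$ A barrelled space is a Mackey group by Theorem \ref{thCMPT}. Conversely, let $G\ne\{0\}$ be quasibarrelled and admit a Mackey topology. The map $f\mapsto f+\Z$ is an isomorphism from the dual space $G'$ onto $G^\wedge$ \cite[Proposition 2.3]{B}. For $0\ne f\in G'$, the characters $f/k+\Z$ form a wild null sequence, so Lemma \ref{series} is available.

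Suppose that $G$ is not barrelled. Then some pointwise bounded set $F\subseteq G'$ is not equicontinuous. As $G$ is quasibarrelled, $F$ is not uniformly bounded on some bounded set $X\subseteq G$. Choose recursively first $\lambda_n\in(0,4^{-n}]$, and then $f_n\in F$ and $x_n\in X$, such that
$$\lambda_n\sup_{f\in F}|f(x_i)|\le2^{-n}\ \ (i<n),\qquad
\lambda_n|f_n(x_n)|\ge n+1+\sum_{i<n}\lambda_i\sup_{x\in X}|f_i(x)|.$$
The linear form $h=\sum_n\lambda_nf_n$ satisfies $|h(x_n)|\ge n$, so it is discontinuous. By Lemma \ref{series}, however, $h+\Z=h'+\Z$ for some $h'\in G'$. The linear form $h-h'$ takes only integer values, so $h=h'$, a contradiction. \qed

\bigskip
\noindent\textbf{Proof of Corollary B1: }
Theorem C shows that $(i)$ implies $(ii)$. Since locally precompact groups are lqc, $(ii)$ implies $(iii)$.

Let $G$ be unbounded. Choose a countable unbounded subgroup $N$ and a countable subgroup $\Lambda\le N^*$ which separates its points. Let $\sigma$ be the weak topology on $N$ induced by $\Lambda$. It is metrizable and precompact, with dual $\Lambda$. As $N^*$ is uncountable, $(N,\sigma)$ admits no Mackey topology, by Theorem B$(i)$.

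For $\nu\in\CC(N,\sigma)$, let $\overline\nu$ be the group topology on $G$ for which $(N,\nu)$ is an open subgroup. It is lqc (see \cite[\S3]{ABDM}), and its continuous characters are those whose restriction to $N$ lies in $\Lambda$. The topology $\overline\sigma$ is metrizable and locally precompact.

Suppose that $(G,\overline\sigma)$ admits a Mackey topology $\mu$. Then $N$ is $\mu$-open, so every extension to $G$ of a continuous character of $(N,\mu|_N)$ is $\mu$-continuous. Hence $\mu|_N\in\CC(N,\sigma)$. Moreover, $\overline\nu\le\mu$ for every $\nu\in\CC(N,\sigma)$. So $\mu|_N$ is a Mackey topology for $(N,\sigma)$, a contradiction. Thus $(iii)$ implies $(i)$. \qed

\section{Metrizable groups: proofs of Theorem A and Corollary A1}\label{secMetr}

A compact set of characters need not contain any non-trivial convergent sequence. The next lemma provides a substitute.

\begin{lemma}\label{baire}
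Let $G$ be a metrizable lqc group and let $K\subseteq G^\wedge$ be compact.
\begin{itemize}
\item[(a)] If $K$ is not equicontinuous, then it contains an asymptotically equicontinuous sequence which has no equicontinuous subsequence.
\item[(b)] If $K$ is not tame, then it contains a wild, asymptotically equicontinuous sequence.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(U_n)$ be a decreasing basis of neighborhoods of $0$. Let $\mathcal J$ be the family of equicontinuous subsets of $K$ in case (a), and the family of tame subsets of $K$ in case (b). It is closed under subsets and finite unions, and $K\notin\mathcal J$.

Every subset $V\notin\mathcal J$ of $K$ contains a sequence $(\chi_k)$ such that no subsequence has its range in $\mathcal J$. In case (a) take $\chi_k\in V\setminus U_k^\triangleright$, and in case (b) take a wild sequence.

Let $L$ be the set of points of $K$ which have no relative neighborhood in $\mathcal J$. It is closed, and it is non-empty by compactness. It is covered by the closed sets $U_n^\triangleright$. By Baire's theorem, some point of $L$ has a compact neighborhood $V$ in $K$ with $V\cap L\subseteq U_n^\triangleright$ for some $n$. As $V\notin\mathcal J$, we can choose $(\chi_k)$ in $V$ as above.

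A cluster point of $(\chi_k)$ lies in $V$. It also lies in $L$, since each of its neighborhoods contains a subsequence. So all cluster points belong to the equicontinuous set $U_n^\triangleright$.
\end{proof}

\noindent\textbf{Proof of Theorem A: }
Theorem \ref{thCMPT} and Theorem C show that $(ii)$ implies $(i)$.

Let $(G,\tau)$ be Mackey and not tame. By Lemma \ref{baire}(b), the hypotheses of Theorem D hold with $\mu=\tau$. If some compact subset of $G^\wedge$ were not equicontinuous, the sequence given by Lemma \ref{baire}(a) would contradict Theorem D$(i)$. Hence $G$ is $g$-barrelled. \qed

\bigskip
\noindent\textbf{Proof of Corollary A1: }
$(i)$ The group $G^\wedge$ is torsion-free, so its tame subsets are finite. Thus $G$ is $g$-barrelled if it is tame, and Theorem A applies.

$(ii)$ Equicontinuous sets of characters of a precompact group are finite. Thus $G$ is tame if it is $g$-barrelled, and Theorem A applies.

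$(iii)$ We have $(G\times G')^\wedge=G^\wedge\times G'^\wedge$ topologically, and each compact subset of this group lies in a product of compact sets. So $G\times G'$ is $g$-barrelled (respectively, tame) exactly when both factors are. Apply Theorem A to the product. \qed

\end{document}
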